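\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\setlist[enumerate,2]{label={\normalfont(\alph*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MG}{\mathfrak{G}}
\newcommand{\MH}{\mathfrak{H}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\HW}{\mathsf{H}_{\omega}}
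\newcommand{\AW}{\mathsf{A}_{\omega}}
\newcommand{\FW}{\mathsf{f}_{\omega}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\moyo}[2]{{}^{#2}{#1}}
\newcommand{\dint}[1]{\int_{\Omega}^{\oplus}{#1}\,\mu(d\omega)}
\newcommand{\mae}{\text{$\mu$-a.e.}}
\newcommand{\weakly}{\rightharpoonup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cdom}{\overline{dom}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Argmin}{Argmin}

\begin{document}

\title{A Fiberwise Proof of the Direct Integral Theorem\\
for Monotone Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
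\maketitle

\begin{abstract}
B\`ui and Combettes proved that the Hilbert direct integral of a
measurable family of maximally monotone operators is maximally
monotone whenever its domain is nonempty, and that its resolvents,
Yosida approximations, minimal selection, and the closures of its
domain and range can be computed fiber by fiber. We give a short
proof of the complete statement. It rests on one elementary
resolvent estimate, one explicit iteration, and dominated
convergence, and it applies no theorem of monotone operator theory
in the integral space. We also obtain a short proof of their
companion theorem on direct integrals of convex functions.
\end{abstract}

\noindent
{\small\textbf{MSC classification.} 47H05, 46G10, 49J53}

\section{Introduction}
\label{sec:1}

Let $\ms{H}$ be a real Hilbert space and let
$\ms{B}\colon\ms{H}\to 2^{\ms{H}}$ be maximally monotone, which
means that a pair $(\ms{x},\ms{x}^*)$ belongs to its graph
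$\gra\ms{B}$ exactly when
\begin{equation}
\label{e:max}
\bigl(\forall(\ms{y},\ms{y}^*)\in\gra\ms{B}\bigr)\quad
\scal{\ms{x}-\ms{y}}{\ms{x}^*-\ms{y}^*}\geq 0.
\end{equation}
Letting $\ms{B}$ act pointwise on square integrable mappings is a
classical way to produce new maximally monotone operators
\cite{Brez73}. Operators which depend on the point are treated in
\cite{Atto79,Penn03}, and convex integral functionals in
\cite{Rock71}. B\`ui and Combettes \cite{Bui24} have unified these
constructions by allowing the space to vary as well. The purpose of
this note is to simplify the proof of their main theorem. Its
setting comes from \cite[Section~II.\S1]{Dixm69}.

\begin{assumption}
\label{a:1}
$(\Omega,\FF,\mu)$ is a complete $\sigma$-finite measure space and
$(\HW)_{\omega\in\Omega}$ is a family of real Hilbert spaces, the
\emph{fibers}. Elements of $\prod_{\omega\in\Omega}\HW$ are called
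\emph{fields}. Two fields $x$ and $y$ give rise to the functions
$x\cdot y\colon\omega\mapsto\scal{x(\omega)}{y(\omega)}$ and
$|x|\colon\omega\mapsto\norm{x(\omega)}$. We are given a vector
space $\MG$ of fields with three properties:
\begin{enumerate}[label={\normalfont[\Alph*]}]
\item
\label{a:1a}
$|x|$ is measurable whenever $x\in\MG$.
\item
\label{a:1b}
If $x$ is a field and $x\cdot y$ is measurable for all $y\in\MG$,
then $x\in\MG$.
\item
\label{a:1c}
Some sequence $(e_n)_{n\in\NN}$ in $\MG$ is such that
$\{e_n(\omega)\}_{n\in\NN}$ spans a dense subspace of $\HW$ for
each $\omega\in\Omega$.
\end{enumerate}
We put $\MH=\{x\in\MG\mid\int_\Omega|x|^2d\mu<+\infty\}$. The
\emph{Hilbert direct integral} $\HH$ is the quotient of $\MH$ by
$\mae$ equality, with scalar product
$\scal{x}{y}=\int_\Omega x\cdot y\,d\mu$. A field in $\MH$ and its
class in $\HH$ are denoted by the same letter.
\end{assumption}

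\begin{definition}[\cite{Bui24}]
\label{d:1}
The direct integrals of sets $\ms{C}_\omega\subset\HW$, of
operators $\AW\colon\HW\to 2^{\HW}$, and of functions
$\FW\colon\HW\to\left]-\infty,+\infty\right]$ are
\begin{align}
&\dint{\ms{C}_\omega}
=\bigl\{x\in\HH\mid x(\omega)\in\ms{C}_\omega\;\;\mae\bigr\},\\
&\dint{\AW}\colon x\mapsto
\bigl\{x^*\in\HH\mid x^*(\omega)\in\AW(x(\omega))\;\;\mae\bigr\},\\
&\dint{\FW}\colon x\mapsto\int_\Omega\FW(x(\omega))\mu(d\omega).
\end{align}
The last one is \emph{well defined} if its integrand is measurable
for each $x\in\MH$. It takes the value $+\infty$ when the positive
part of the integrand is not integrable.
\end{definition}

The main theorem on operators, \cite[Theorem~3.8]{Bui24}, is
Theorem~\ref{t:1} below. The only proof of the full statement that
we know is the original one, which works on two levels. Maximality
is derived from a transfer principle for averaged operators, and
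Minty's theorem in $\HH$ then supplies the resolvents of arbitrary
index. Next, the convexity of the closure of the domain, the
convergence of the resolvents to the projection onto that set, and
the strong convergence of the Yosida approximations are invoked both
in $\HH$ and in the fibers. Finally, the limits found on the two
levels are matched along subsequences.

We shall do all the operator theory in the fibers. The tool is the
estimate
\begin{equation}
\label{e:key}
\bigl(\forall(\ms{y},\ms{y}^*)\in\gra\ms{B}\bigr)\quad
\norm{\ms{x}-J_{\gamma\ms{B}}\ms{x}}
\leq 2\norm{\ms{x}-\ms{y}}+\gamma\norm{\ms{y}^*},
\end{equation}
which is used in three ways. Taking $\ms{y}$ close to $\ms{x}$
makes the resolvents converge. Taking $\ms{y}=\ms{x}$ bounds the
Yosida approximations. Taking $(\ms{y},\ms{y}^*)$ along one square
integrable selection of the graphs provides a majorant for all the
resolvents of index at most $1$, and integrability for every index.
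Measurability passes from index $1$ to any other index through an
explicit iteration. As a result, the transfer principle, Minty's
theorem in $\HH$, the convexity of the closure of the domain, the
projections, and the matching of limits are all dispensed with.

For the companion theorem on functions,
\cite[Theorem~4.7]{Bui24}, the simplification comes from the fact
that the hypotheses are invariant under conjugation. One chain of
inequalities, \eqref{e:chain} below, then delivers lower
semicontinuity, the conjugate, and the Moreau envelope together.

Several ingredients are borrowed. Solving the resolvent equation
pointwise and passing to the limit under the integral is the method
of Br\'ezis for a constant family
\cite[Exemple~2.3.3 and Proposition~2.16]{Brez73}. Reflected
resolvents go back to Minty \cite{Mint62} and serve to express
measurability in \cite{Fran04}. Our iteration is an instance of the
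Peaceman--Rachford method \cite{Lion79}. Obtaining the measurability
of the minimal selection from that of the Yosida approximations is
standard; see \cite{Bui24} and \cite[Section~2.3]{Bian16}. The steps
of Section~\ref{sec:4} which follow \cite{Bui24} are listed in
Remark~\ref{r:2}. No result of \cite{Bui24} is used.

Section~\ref{sec:2} fixes the notation and contains two lemmas. The
theorem on operators is proved in Section~\ref{sec:3}, and the
theorem on functions in Section~\ref{sec:4}.

\section{Notation and tools}
\label{sec:2}

\subsection{Notation}

Our terminology is that of \cite{Livre1}. The closures of the domain
and of the range of an operator $\ms{B}$ are $\cdom\ms{B}$ and
$\cran\ms{B}$. For $\gamma>0$, its resolvent and its Yosida
approximation are $J_{\gamma\ms{B}}=(\Id+\gamma\ms{B})^{-1}$ and
$\moyo{\ms{B}}{\gamma}=(\Id-J_{\gamma\ms{B}})/\gamma$.

Let $\ms{B}$ be maximally monotone. By Minty's theorem
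\cite{Mint62}, \cite[Chapters~21 and 23]{Livre1}, each
$\ms{x}\in\ms{H}$ can be written in exactly one way as
$\ms{x}=\ms{p}+\gamma\ms{q}$ with $(\ms{p},\ms{q})\in\gra\ms{B}$,
namely with $\ms{p}=J_{\gamma\ms{B}}\ms{x}$ and
$\ms{q}=\moyo{\ms{B}}{\gamma}\ms{x}$, and the operators
$J_{\ms{B}}$ and $R_{\ms{B}}=2J_{\ms{B}}-\Id$ are nonexpansive. If
$\ms{x}\in\dom\ms{B}$, then $\ms{B}\ms{x}$ is closed and convex by
\eqref{e:max}, and $\moyo{\ms{B}}{0}\ms{x}$ denotes its unique
element of minimal norm.

\subsection{Resolvents in one fiber}

Items \ref{l:1ii} and \ref{l:1iii} below are weak forms of classical
results \cite[Chapitre~II]{Brez73}. These forms are all we need, and
they follow at once from \eqref{e:key}.

\begin{lemma}
\label{l:1}
Let $\ms{B}\colon\ms{H}\to 2^{\ms{H}}$ be maximally monotone, let
$\ms{x}\in\ms{H}$ and, for $\gamma>0$, put
$\ms{p}_\gamma=J_{\gamma\ms{B}}\ms{x}$ and
$\ms{q}_\gamma=\moyo{\ms{B}}{\gamma}\ms{x}$. We have:
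\begin{enumerate}
\item
\label{l:1i}
The estimate \eqref{e:key} holds.
\item
\label{l:1ii}
If $\ms{x}\in\cdom\ms{B}$, then $\ms{p}_{1/n}\to\ms{x}$.
\item
\label{l:1iii}
If $\ms{x}\in\dom\ms{B}$, then
$\ms{q}_{1/n}\weakly\moyo{\ms{B}}{0}\ms{x}$.
\item
\label{l:1iv}
If $\ms{z}_0=\ms{x}$ and
$(\gamma+1)\ms{z}_{n+1}=2\ms{x}+(\gamma-1)R_{\ms{B}}\ms{z}_n$ for
all $n\in\NN$, then $J_{\ms{B}}\ms{z}_n\to\ms{p}_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:1i}:
Since $\scal{\ms{p}_\gamma-\ms{y}}{\ms{q}_\gamma-\ms{y}^*}\geq 0$,
\begin{equation}
\norm{\ms{p}_\gamma-\ms{y}}
\leq\norm{(\ms{p}_\gamma-\ms{y})+\gamma(\ms{q}_\gamma-\ms{y}^*)}
=\norm{\ms{x}-\ms{y}-\gamma\ms{y}^*},
\end{equation}
and the triangle inequality gives \eqref{e:key}.

\ref{l:1ii}:
By \eqref{e:key},
$\varlimsup\norm{\ms{x}-\ms{p}_{1/n}}\leq 2\norm{\ms{x}-\ms{y}}$
for every $\ms{y}\in\dom\ms{B}$.

\ref{l:1iii}:
With $(\ms{y},\ms{y}^*)=(\ms{x},\moyo{\ms{B}}{0}\ms{x})$,
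\eqref{e:key} reads
$\norm{\ms{q}_\gamma}\leq\norm{\moyo{\ms{B}}{0}\ms{x}}$. Let
$\ms{v}$ be the weak limit of a subsequence of $(\ms{q}_{1/n})$. The
pairs $(\ms{p}_{1/n},\ms{q}_{1/n})$ satisfy \eqref{e:max} and
$\ms{p}_{1/n}\to\ms{x}$, so $(\ms{x},\ms{v})$ satisfies it too. Thus
$\ms{v}\in\ms{B}\ms{x}$ and
$\norm{\ms{v}}\leq\norm{\moyo{\ms{B}}{0}\ms{x}}$. Hence
$\moyo{\ms{B}}{0}\ms{x}$ is the only weak cluster point of this
bounded sequence.

\ref{l:1iv}:
The point $\ms{z}=\ms{p}_\gamma+\ms{q}_\gamma$ satisfies
$J_{\ms{B}}\ms{z}=\ms{p}_\gamma$ and
$R_{\ms{B}}\ms{z}=\ms{p}_\gamma-\ms{q}_\gamma$, whence
$(\gamma+1)\ms{z}=2\ms{x}+(\gamma-1)R_{\ms{B}}\ms{z}$. Subtracting
this from the recursion, we get
\begin{equation}
\norm{J_{\ms{B}}\ms{z}_n-\ms{p}_\gamma}
\leq\norm{\ms{z}_n-\ms{z}}
\leq\Bigl|\frac{\gamma-1}{\gamma+1}\Bigr|^n\norm{\ms{z}_0-\ms{z}}
\to 0.
\qedhere
\end{equation}
\end{proof}

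\subsection{Measurable fields}

\begin{lemma}[{\cite[Section~II.\S1.3]{Dixm69}}]
\label{l:2}
Under Assumption~\ref{a:1}, $x\cdot y$ is measurable for all $x$ and
$y$ in $\MG$. Moreover, $\MG$ is stable under pointwise weak limits
of sequences and under multiplication by measurable real functions.
\end{lemma}
\begin{proof}
The first claim follows from \ref{a:1a} and
$4\,x\cdot y=|x+y|^2-|x-y|^2$. The two operations preserve the
measurability of $x\cdot y$ for each fixed $y\in\MG$, so the second
claim follows from \ref{a:1b}.
\end{proof}

\section{Direct integrals of maximally monotone operators}
\label{sec:3}

The hypotheses and the conclusions of this section are those of
\cite[Assumption~3.6 and Theorem~3.8]{Bui24}.

\begin{assumption}
\label{a:2}
In addition to Assumption~\ref{a:1}, we require:
\begin{enumerate}[label={\normalfont[\Alph*]}]
\item
Each $\AW\colon\HW\to 2^{\HW}$ is maximally monotone.
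\item
\label{a:2b}
The field $\JJ x\colon\omega\mapsto J_{\AW}(x(\omega))$ is in $\MG$
whenever $x\in\MH$.
\item
The operator $A=\dint{\AW}$ has a nonempty domain.
\end{enumerate}
\end{assumption}

\begin{theorem}
\label{t:1}
Under Assumption~\ref{a:2}, we have:
\begin{enumerate}
\item
\label{t:1i}
$A$ is maximally monotone.
\item
\label{t:1ii}
For all $\gamma>0$ and $x\in\MH$, the fields
$p_\gamma\colon\omega\mapsto J_{\gamma\AW}(x(\omega))$ and
$q_\gamma\colon\omega\mapsto\moyo{\AW}{\gamma}(x(\omega))$ are in
$\MH$. Furthermore, $J_{\gamma A}=\dint{J_{\gamma\AW}}$ and
$\moyo{A}{\gamma}=\dint{\moyo{\AW}{\gamma}}$.
\item
\label{t:1iii}
$\cdom A=\dint{\cdom\AW}=\overline{\dint{\dom\AW}}$.
\item
\label{t:1iv}
$\cran A=\dint{\cran\AW}=\overline{\dint{\ran\AW}}$.
\item
\label{t:1v}
If $x\in\MH$ and $x(\omega)\in\dom\AW$ for all $\omega\in\Omega$,
then the field $m\colon\omega\mapsto\moyo{\AW}{0}(x(\omega))$ is in
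$\MG$. If also $x\in\dom A$, then $m\in\MH$ and $\moyo{A}{0}x=m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $(a,a^*)\in\gra A$. For all $x\in\MH$ and $\gamma>0$,
\eqref{e:key} yields
\begin{equation}
\label{e:dom}
|x-p_\gamma|\leq 2|x-a|+\gamma|a^*|\quad\mae
\end{equation}

\ref{t:1ii}:
By \eqref{e:dom}, $p_\gamma$ is in $\MH$ as soon as it is in $\MG$.
For $\gamma=1$, this and Assumption~\ref{a:2}\ref{a:2b} show that
$\JJ$ maps $\MH$ into itself. For any $\gamma>0$, the recursion
\begin{equation}
z_0=x,\qquad(\gamma+1)z_{n+1}=2x+(\gamma-1)(2\JJ z_n-z_n)
\end{equation}
therefore stays in $\MH$, and $\JJ z_n\to p_\gamma$ pointwise by
Lemma~\ref{l:1}\ref{l:1iv}. Hence $p_\gamma\in\MG$ by
Lemma~\ref{l:2}, so that $p_\gamma$ and
$q_\gamma=(x-p_\gamma)/\gamma$ are in $\MH$. Finally, by the
definition of $A$, a point $p\in\HH$ satisfies $(x-p)/\gamma\in Ap$
if and only if $p=p_\gamma$ $\mae$ This proves both formulas.

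\ref{t:1i}:
Integrating \eqref{e:max} shows that $A$ is monotone. Suppose that
$(y,y^*)\in\HH\times\HH$ is monotonically related to $\gra A$, and
apply \ref{t:1ii} to $x=y+y^*$. Then $(p_1,q_1)\in\gra A$ and
$0\leq\scal{y-p_1}{y^*-q_1}=-\norm{y-p_1}^2$. Thus
$(y,y^*)=(p_1,q_1)\in\gra A$.

\ref{t:1iii}:
Put $C=\dint{\cdom\AW}$, so that
$\dom A\subset\dint{\dom\AW}\subset C$. It is enough to check that
$C$ is closed and that $\dom A$ is dense in it. If
$x\in\overline{C}$, choose $y_n\in C$ with
$\sum_n\norm{x-y_n}^2<+\infty$. Then $\sum_n|x-y_n|^2<+\infty$
$\mae$, so $y_n\to x$ $\mae$ and $x\in C$. If $x\in C$, then
$p_{1/n}\to x$ $\mae$ by Lemma~\ref{l:1}\ref{l:1ii}, hence in $\HH$
by \eqref{e:dom} and dominated convergence, and $p_{1/n}\in\dom A$.

\ref{t:1iv}:
We have $A^{-1}=\dint{\AW^{-1}}$, $(a^*,a)\in\gra A^{-1}$, and
$J_{\AW^{-1}}=\Id-J_{\AW}$. So the maximally monotone operators
$\AW^{-1}$ satisfy Assumption~\ref{a:2}, and \ref{t:1iii} applies to
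them.

\ref{t:1v}:
By Lemma~\ref{l:1}\ref{l:1iii}, $m$ is the pointwise weak limit of
$(q_{1/n})$, so $m\in\MG$ by Lemma~\ref{l:2}. Every $x^*\in Ax$
satisfies $|m|\leq|x^*|$ $\mae$ Therefore, if $Ax\neq\varnothing$,
then $m\in\MH$, $m\in Ax$, and $m$ has minimal norm in $Ax$.
\end{proof}

\begin{remark}
The above proof does not use Assumption~\ref{a:1}\ref{a:1c}, the
completeness or the $\sigma$-finiteness of $\mu$, or even the
completeness of $\HH$.
\end{remark}

\section{Direct integrals of convex functions}
\label{sec:4}

We write $\Gamma_0(\ms{H})$ for the class of proper lower
semicontinuous convex functions on $\ms{H}$. For
$\varphi\in\Gamma_0(\ms{H})$, the conjugate is $\varphi^*$, the
recession function is $\rec\varphi$, and the Moreau envelope is
$\moyo{\varphi}{\gamma}\colon\ms{x}\mapsto
\min_{\ms{y}}(\varphi(\ms{y})+\norm{\ms{x}-\ms{y}}^2/(2\gamma))$,
the minimizer being $\prox_{\gamma\varphi}\ms{x}$. We use the
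following textbook facts about a single such function; see
\cite{More65} and \cite[Chapters~9, 12, 13, 16, 17, and 20]{Livre1}.
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item
\label{f:1}
$\partial\varphi$ is maximally monotone,
$J_{\gamma\partial\varphi}=\prox_{\gamma\varphi}$, and
$\cdom\partial\varphi=\cdom\varphi$. If $\varphi$ is finite and
G\^ateaux differentiable, then
$\partial\varphi(\ms{x})=\{\nabla\varphi(\ms{x})\}$.
\item
\label{f:2}
$\varphi^*\in\Gamma_0(\ms{H})$, $\varphi^{**}=\varphi$, and
$\prox_{\varphi^*}=\Id-\prox_\varphi$. Moreover,
$\varphi(\ms{x})+\varphi^*(\ms{x}^*)\geq\scal{\ms{x}}{\ms{x}^*}$,
with equality if and only if $\ms{x}^*\in\partial\varphi(\ms{x})$.
\item
\label{f:3}
$\moyo{\varphi}{\gamma}$ is continuously differentiable with
gradient $\moyo{(\partial\varphi)}{\gamma}$, and
$\moyo{\varphi}{\gamma}\uparrow\varphi$ pointwise as
$\gamma\downarrow 0$.
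\item
\label{f:4}
If $\ms{y}\in\dom\varphi$, then
$(\varphi(\ms{y}+n\ms{x})-\varphi(\ms{y}))/n\uparrow
(\rec\varphi)(\ms{x})$.
\end{enumerate}
Given a field $x$, we denote by $\ms{f}[x]$ the function
$\omega\mapsto\FW(x(\omega))$, and we define $\ms{f}^*[x]$ and
$\moyo{\ms{f}}{\gamma}[x]$ in the same way. The next two statements
are \cite[Assumption~4.6 and Theorem~4.7]{Bui24}.

\begin{assumption}
\label{a:3}
In addition to Assumption~\ref{a:1}, we require:
\begin{enumerate}[label={\normalfont[\Alph*]}]
\item
Each $\FW$ is in $\Gamma_0(\HW)$.
\item
The field $\JJ x\colon\omega\mapsto\prox_{\FW}(x(\omega))$ is in
$\MG$ whenever $x\in\MH$.
\item
$\ms{f}[r]$ is real-valued and integrable for some $r\in\MH$.
\item
For some $s^*\in\MH$ and some integrable
$\vartheta\colon\Omega\to\RR$, the inequality
$\FW\geq\scal{\,\cdot}{s^*(\omega)}+\vartheta(\omega)$ holds $\mae$
\end{enumerate}
\end{assumption}

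\begin{theorem}
\label{t:2}
Under Assumption~\ref{a:3}, put $f=\dint{\FW}$. We have:
\begin{enumerate}
\item
\label{t:2i}
$f$ is well defined.
\item
\label{t:2ii}
$f\in\Gamma_0(\HH)$.
\item
\label{t:2iii}
$\partial f=\dint{\partial\FW}$.
\item
\label{t:2iv}
For all $\gamma>0$ and $x\in\MH$, the field
$\omega\mapsto\prox_{\gamma\FW}(x(\omega))$ is in $\MH$, and
$\prox_{\gamma f}=\dint{\prox_{\gamma\FW}}$.
\item
\label{t:2v}
$\cdom f=\dint{\cdom\FW}=\overline{\dint{\dom\FW}}$.
\item
\label{t:2vi}
$\Argmin f=\dint{\Argmin\FW}$.
\item
\label{t:2vii}
If each $\FW$ is finite and G\^ateaux differentiable on $\HW$ and
$\beta\geq 0$, then {\normalfont(a)} and {\normalfont(b)} are
equivalent:
\begin{enumerate}
\item
$\nabla\FW$ is $\beta$-Lipschitzian $\mae$
\item
$f$ is finite and Fr\'echet differentiable on $\HH$, with a
$\beta$-Lipschitzian gradient.
\end{enumerate}
\item
\label{t:2viii}
$\moyo{f}{\gamma}=\dint{\moyo{\FW}{\gamma}}$ for all $\gamma>0$.
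\item
\label{t:2ix}
$f^*=\dint{\FW^*}$.
\item
\label{t:2x}
$\rec f=\dint{\rec\FW}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\AW=\partial\FW$, $A=\dint{\AW}$, $a=\JJ(r+s^*)$, and
$a^*=r+s^*-a$. Then $a\in\MG$ and
$a^*(\omega)\in\partial\FW(a(\omega))$ for every $\omega$, so
\begin{equation}
\label{e:a}
a\cdot s^*+\vartheta\leq\ms{f}[a]\leq\ms{f}[r]-(r-a)\cdot a^*
\quad\mae
\end{equation}
Comparing the outer terms gives
$|r-a|^2\leq\ms{f}[r]-r\cdot s^*-\vartheta$ $\mae$ Hence $a$ and
$a^*$ are in $\MH$, $(a,a^*)\in\gra A$, and Theorem~\ref{t:1}
applies.

\ref{t:2i}:
Let $x\in\MH$. By Theorem~\ref{t:1}\ref{t:1ii}, the field
$Y_\gamma u\colon\omega\mapsto\moyo{\AW}{\gamma}(u(\omega))$ is in
$\MH$ for each $u\in\MH$. Integrating the gradient in \ref{f:3}
along a segment by Riemann sums, we find that
\begin{equation}
\moyo{\ms{f}}{\gamma}[x]-\moyo{\ms{f}}{\gamma}[r]
=\lim_{n\to+\infty}\frac{1}{n}\sum_{k=1}^n
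(x-r)\cdot Y_\gamma\Bigl(r+\frac{k}{n}(x-r)\Bigr)
\end{equation}
pointwise, so this function is measurable. Letting
$\gamma\downarrow 0$ along a sequence shows that
$\ms{f}[x]-\ms{f}[r]$ is measurable, and so is $\ms{f}[x]$. Since
$\ms{f}[x]$ has the integrable minorant $x\cdot s^*+\vartheta$, we
also obtain $f>-\infty$.

\ref{t:2ii} and \ref{t:2ix}:
By \ref{t:2i} and \eqref{e:a}, $\ms{f}[a]$ is integrable, and so is
the real-valued function $\ms{f}^*[a^*]=a\cdot a^*-\ms{f}[a]$. In
view of \ref{f:2}, the family $(\FW^*)_{\omega\in\Omega}$ thus
satisfies Assumption~\ref{a:3}, with $(a^*,r,-\ms{f}[r])$ in the
place of $(r,s^*,\vartheta)$. In particular, $g=\dint{\FW^*}$ is
well defined, $g>-\infty$, and $f$ and $g$ play symmetric roles.
Integrating the nonnegative function
$\ms{f}[x]+\ms{f}^*[x^*]-x\cdot x^*$ gives, for all $x$ and $x^*$ in
$\HH$,
\begin{equation}
\label{e:fy}
f(x)+g(x^*)\geq\scal{x}{x^*},\quad
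\text{with equality if and only if}\;\;x^*\in Ax.
\end{equation}
Now let $x\in\MH$, and write $x=p_\gamma+\gamma q_\gamma$ with
$(p_\gamma,q_\gamma)\in\gra A$ as in Theorem~\ref{t:1}\ref{t:1ii}.
By \eqref{e:fy}, $f(p_\gamma)$ and $g(q_\gamma)$ are finite. Hence
$\moyo{\ms{f}}{\gamma}[x]=\ms{f}[p_\gamma]+\gamma|q_\gamma|^2/2$ is
integrable and, by \eqref{e:fy} again,
\begin{equation}
\label{e:chain}
\int_\Omega\moyo{\ms{f}}{\gamma}[x]\,d\mu
=f(p_\gamma)+\frac{\gamma}{2}\norm{q_\gamma}^2
=\scal{x}{q_\gamma}-g(q_\gamma)-\frac{\gamma}{2}\norm{q_\gamma}^2
\leq g^*(x)\leq f(x).
\end{equation}
As $\gamma\downarrow 0$, the left-hand side tends to $f(x)$ by
\ref{f:3} and monotone convergence. Therefore $f=g^*$ and, by
symmetry, $g=f^*$. Being a conjugate, $f$ is convex and lower
semicontinuous, and it is proper because $f(r)\in\RR$.

\ref{t:2iii}, \ref{t:2iv}, \ref{t:2vi}, and \ref{t:2viii}:
Since $g=f^*$, \eqref{e:fy} says that $\partial f=A$. Hence
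\ref{t:2iv} is Theorem~\ref{t:1}\ref{t:1ii}, \ref{t:2vi} is the
description of the zeros of $A$, and \ref{t:2viii} is the first
equality in \eqref{e:chain}.

\ref{t:2v}:
By \ref{f:1} and Theorem~\ref{t:1}\ref{t:1iii},
\begin{equation}
\dom A\subset\dom f\subset\dint{\dom\FW}\subset\dint{\cdom\FW}
=\cdom A,
\end{equation}
and it remains to take closures.

\ref{t:2vii}:
Assume (a) and let $x\in\MH$. By Theorem~\ref{t:1}\ref{t:1v}, the
field $m\colon\omega\mapsto\nabla\FW(x(\omega))$ is in $\MG$. It is
in $\MH$ because $|m-a^*|\leq\beta|x-a|$ $\mae$ Thus $A$ is
single-valued, everywhere defined, and $\beta$-Lipschitzian. So $f$
is finite, and (b) follows from
\begin{equation}
0\leq f(y)-f(x)-\scal{y-x}{Ax}\leq\scal{y-x}{Ay-Ax}
\leq\beta\norm{y-x}^2.
\end{equation}

Conversely, assume (b), so that $A=\nabla f$. Let $(y,y^*)$ and
$(w,w^*)$ be in $\gra A$ and put
$\Xi=\{|y^*-w^*|>\beta|y-w|\}$. The pair which equals $(y,y^*)$ on
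$\Xi$ and $(w,w^*)$ elsewhere is in $\gra A$ by Lemma~\ref{l:2}.
Comparing it with $(w,w^*)$ gives
$\int_\Xi(|y^*-w^*|^2-\beta^2|y-w|^2)d\mu\leq 0$, that is,
$\mu(\Xi)=0$. Consequently, for all $u$ and $v$ in $\MH$,
\begin{equation}
\label{e:lip}
|(u-\JJ u)-(v-\JJ v)|\leq\beta|\JJ u-\JJ v|\quad\mae
\end{equation}
By $\sigma$-finiteness, there is a strictly positive square
integrable function $\rho$. The rational linear combinations of the
fields $\rho e_n/(1+|e_n|)$ form a countable subset of $\MH$ whose
values are dense in each fiber. Since $J_{\AW}$ is continuous, it
follows that, for $\omega$ outside a single null set, the inequality
in \eqref{e:lip} holds for arbitrary values $\ms{u}$ and $\ms{v}$ in
$\HW$. Choosing $\ms{u}=\ms{x}+\nabla\FW(\ms{x})$ and
$\ms{v}=\ms{y}+\nabla\FW(\ms{y})$ yields (a).

\ref{t:2x}:
Let $x\in\MH$. By \ref{f:4}, the measurable functions
$(\ms{f}[r+nx]-\ms{f}[r])/n$, $n\geq 1$, increase to
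$\omega\mapsto(\rec\FW)(x(\omega))$, while their integrals
$(f(r+nx)-f(r))/n$ increase to $(\rec f)(x)$. The first of them has
an integrable minorant, so monotone convergence applies.
\end{proof}

\begin{remark}
\label{r:2}
The choice of $a$, the localization in \ref{t:2vii}, and the proof
of \ref{t:2x} follow \cite{Bui24}. So does the use of Moreau
envelopes in \ref{t:2i}, an idea credited there to \cite{Atto79},
but Riemann sums make joint measurability and Fubini's theorem
unnecessary. The symmetry between $f$ and $g$ and the chain
\eqref{e:chain} replace the separate arguments of \cite{Bui24} for
lower semicontinuity (Fatou's lemma along a subsequence) and for the
conjugate (Moreau's decomposition of envelopes, in $\HH$ and in the
fibers).
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Atto79}
H. Attouch,
Familles d'op\'erateurs maximaux monotones et mesurabilit\'e,
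\emph{Ann. Mat. Pura Appl.}, vol. 120, pp. 35--111, 1979.

\bibitem{Livre1}
H. H. Bauschke and P. L. Combettes,
\emph{Convex Analysis and Monotone Operator Theory in Hilbert
Spaces}, 2nd ed. Springer, New York, 2017.

\bibitem{Bian16}
P. Bianchi and W. Hachem,
Dynamical behavior of a stochastic forward-backward algorithm using
random monotone operators,
\emph{J. Optim. Theory Appl.}, vol. 171, pp. 90--120, 2016.

\bibitem{Brez73}
H. Br\'ezis,
\emph{Op\'erateurs Maximaux Monotones et Semi-Groupes de
Contractions dans les Espaces de Hilbert}.
North-Holland, Amsterdam, 1973.

\bibitem{Bui24}
M. N. B\`ui and P. L. Combettes,
Hilbert direct integrals of monotone operators,
\emph{Canad. J. Math.}, published online 2024.
Statement numbers refer to arXiv:2311.04117.

\bibitem{Dixm69}
J. Dixmier,
\emph{Les Alg\`ebres d'Op\'erateurs dans l'Espace Hilbertien},
2nd ed. Gauthier-Villars, Paris, 1969.

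\bibitem{Fran04}
G. Francfort, F. Murat, and L. Tartar,
Monotone operators in divergence form with $x$-dependent multivalued
graphs,
\emph{Boll. Unione Mat. Ital. Sez. B}, vol. 7, pp. 23--59, 2004.

\bibitem{Lion79}
P.-L. Lions and B. Mercier,
Splitting algorithms for the sum of two nonlinear operators,
\emph{SIAM J. Numer. Anal.}, vol. 16, pp. 964--979, 1979.

\bibitem{Mint62}
G. J. Minty,
Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.}, vol. 29, pp. 341--346, 1962.

\bibitem{More65}
J. J. Moreau,
Proximit\'e et dualit\'e dans un espace hilbertien,
\emph{Bull. Soc. Math. France}, vol. 93, pp. 273--299, 1965.

\bibitem{Penn03}
T. Pennanen, J. P. Revalski, and M. Th\'era,
Variational composition of a monotone operator and a linear mapping
with applications to elliptic PDEs with singular coefficients,
\emph{J. Funct. Anal.}, vol. 198, pp. 84--105, 2003.

\bibitem{Rock71}
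R. T. Rockafellar,
Convex integral functionals and duality, in:
\emph{Contributions to Nonlinear Functional Analysis}
(E. H. Zarantonello, ed.), pp. 215--236.
Academic Press, New York, 1971.

\end{thebibliography}

\end{document}
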